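\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\bh}{\mathbf h}
\newcommand{\s}{\sigma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Phase ordering on a tree]{Phase ordering on a tree: a short proof
by slowly raising the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start the stochastic Ising model on the $b$-ary tree from a sample of a
biased Bernoulli measure. Caputo and Martinelli proved that, under
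suitable conditions on the bias, the temperature and the field, the
process converges to a pure phase for almost every sample, at least at a
stretched exponential rate. We give a short, self-contained proof of their
theorem in its whole range of parameters, and obtain an exponential rate.
The idea is that the law of the process stays above a Gibbs measure whose
external field is raised slowly enough. Apart from monotonicity, the
ingredients are a covariance inequality for increasing functions and a
Peierls estimate. No spectral gap or logarithmic Sobolev bound is used.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Glauber dynamics of the Ising model on an infinite graph of
bounded degree, with parameters for which the plus and minus phases
$\mu^+$ and $\mu^-$ differ. Choose the initial spins independently, each
equal to $+1$ with probability $p$. Two questions from the theory of phase
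ordering \cite{Bray} arise:
\begin{enumerate}[i)]
\item How large must $p$ be for the dynamics to select $\mu^+$ from almost
every initial configuration?
\item At what rate is $\mu^+$ then approached?
\end{enumerate}
When the initial law dominates $\mu^+$, monotonicity reduces both questions
to the study of the all plus initial configuration. For a fixed $p<1$ this
domination fails at low temperature, and that is the main difficulty.

Zero temperature results came first, see e.g.\ \cite{FSS}. At positive
temperature Caputo and Martinelli \cite{CM} treated regular trees, with a
bias that does not depend on the temperature. Their proof builds on the
logarithmic Sobolev inequality of Martinelli, Sinclair and Weitz \cite{MSW}
for the plus phase, and extends that analysis to a tree with random
obstacles. More recently, phase ordering at zero field was proved on
$\mathbb Z^2$ by Gheissari and Sly \cite{GS}, and on random regular graphs
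of degree at least $7$ by Gheissari, Sly and Sohn \cite{GSS}, through an
analysis of space--time clusters. The temperature range of \cite{GSS} was
enlarged in \cite{LS,PS}. These results do not cover trees of small degree
or fields close to the critical one, and we know of no proof of the full
theorem of \cite{CM} other than the original. Here we give a simpler one.
We first recall the model.

\subsection{The Ising model on the $b$-ary tree}
Let $\bbT^b$ be the rooted tree in which every vertex has $b\ge2$ children,
and let $\Omega=\{-1,+1\}^{\bbT^b}$. We write $|x|$ for the depth of a
vertex $x$, $x^-$ for its parent, and $T_\ell=\{x:|x|\le\ell\}$. Note that
$|T_\ell|\le 2b^\ell$. At inverse temperature $\beta>0$ and external field
$h$, a configuration has formal weight
\[
\exp\Big[\beta\sum_{x\sim y}\s_x\s_y+\beta h\sum_x\s_x\Big],
\]
the first sum being over edges. The phases $\mu^\pm$ are the limits of the
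Gibbs measures on $T_\ell$ with boundary condition $\pm1$. Set
\begin{equation}\label{g}
g(m)=\frac12\log\frac{\cosh(m+\beta)}{\cosh(m-\beta)},\qquad
g'(m)=\frac{\sinh2\beta}{\cosh 2m+\cosh2\beta}.
\end{equation}
Thus $g$ is odd and $|g|<\beta$. Its derivative is even, and decreases
strictly on $[0,\infty)$ from $\gamma:=\tanh\beta<1$ to $0$. The critical
field $h_c=h_c(\beta,b)$ is given by
\begin{equation}\label{hc}
\beta h_c=\max_{m\ge0}\,[\,b\,g(m)-m\,],
\end{equation}
see \cite[Section 12.2]{Georgii}. It vanishes if $b\gamma\le1$. Otherwise
it is positive, and $\mu^+\ne\mu^-$ exactly when $|h|\le h_c$. We have
\begin{equation}\label{hcbounds}
b-1-\frac{b\log2}{2\beta}\le h_c\le b-1 .
\end{equation}
For the first inequality take $m=\beta$ in \eqref{hc}, and for the second
use $g(m)\le\min(m,\beta)$.

\subsection{The Glauber dynamics}
As in \cite{CM} we work with the heat bath dynamics. At rate one, each spin
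is resampled from its conditional Gibbs distribution given the others. We
write $\cL$ for the generator, $P_t$ for the semigroup, and
\[
\rho_{t,x}(\eta)=(P_t\s_x)(\eta)
\]
for the mean spin at $x$ at time $t$ when the initial configuration is
$\eta$.

\subsection{Main results}
\begin{definition}
For $\delta>0$, let $\Omega^\pm(\delta)$ be the set of $\eta\in\Omega$ such
that, for each $x\in\bbT^b$ and all $t$ larger than some $t_0(\eta,x)$,
\[
|\rho_{t,x}(\eta)-\mu^\pm(\s_x)|\le e^{-\delta t}.
\]
\end{definition}

Let $\bbP_p$ be the product measure with density $p$ of plus spins, and
$\bbE_p$ its expectation. Stochastic domination is written $\nu\ge\nu'$,
meaning that $\nu(f)\ge\nu'(f)$ for all bounded measurable $f$ that are
increasing (in the weak sense) for the coordinatewise order.

\begin{theorem}\label{main}
In each of the following statements $\delta>0$ depends only on
$\beta,h,b,p$.
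\begin{enumerate}[a)]
\item Given $a>0$ and $b\ge2$, there is $p<1$ such that
$\nu(\Omega^+(\delta))=1$ whenever $\beta>0$, $h\ge-h_c(\beta,b)+a$ and
$\nu\ge\bbP_p$.
\item Given $p>\frac12$, there are $b_0,\beta_0$ such that
$\nu(\Omega^+(\delta))=1$ whenever $b\ge b_0$, $\beta\ge\beta_0$, $h=0$ and
$\nu\ge\bbP_p$.
\item Given $p<1$, there are $b_0,\beta_0$ such that
$\nu(\Omega^-(\delta))=1$ whenever $b\ge b_0$, $\beta\ge\beta_0$,
$h=-h_c(\beta,b)$ and $\nu\le\bbP_p$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{CM} is the same statement with $e^{-\delta t}$
replaced by $\exp(-t^\alpha)$ for some $\alpha\in(0,1)$. Theorem \ref{main}
implies it for every $\alpha\in(0,1)$.

\subsection{Remarks}\mbox{}

\smallskip\noindent{\bf 1.}
Following \cite{CM}, we bound the process from below by freezing the
initial minus spins outside $T_\ell$. Rare arrangements of these obstacles
slow down the dynamics, and much of the work in \cite{CM} goes into
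controlling them. We remove them instead, by freezing some additional
vertices. What remains satisfies a deterministic Peierls bound, so its
susceptibility is bounded uniformly in the volume and in the obstacles.
Bounded susceptibility then gives relaxation in a time of order $\ell$. The
only estimate on the random obstacles is one union bound, common to a), b)
and c).

\smallskip\noindent{\bf 2.}
Besides the obstacles, we take from \cite{CM} the use of $\bbP_p\ge\mu^+$
at moderate temperatures and the cut-set argument for Claim \ref{c3}. The
proof of Lemma \ref{key} adapts to increasing functions the mechanism of
\cite{MSW}, which combines the worst case decay of influence up the tree
with its equilibrium decay down the tree. An inequality of a similar type,
for the edge count in graphical representations of the Ising model, is used
by Feng, Guo and Zhang \cite{FGZ}. Galanis and \v Stefankovi\v c
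\cite{GaSt} combine annealing with monotonicity on random regular graphs,
for extremal initial configurations and by means of weak Poincar\'e
inequalities. Our annealing step, Lemma \ref{slow}, is an exact stochastic
domination, obtained by comparing two derivatives in the manner of Aizenman
and Grimmett \cite{AG}. The traps of Section \ref{sec:proof} resemble the
islands of Vir\'ag \cite{V}. No result of these papers is assumed below.

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains notation and standard facts. In Section
\ref{sec:proof} we derive Theorem \ref{main} from four claims. The first
concerns the dynamics and is proved in Section \ref{sec:slow}. The other
three are static and are proved in Section \ref{sec:claims}. Section
\ref{sec:open} lists questions that we leave aside.

\section{Some preliminaries}\label{sec:prelim}

We use without proof only the standard facts recalled in the next two
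subsections, for which see \cite{Liggett,Mar}.

\subsection{Finite Gibbs measures on the $b$-ary tree}
For a finite set $\La\subset\bbT^b$, a boundary condition $\tau\in\Omega$
and fields $\bh=(h_y)_{y\in\La}$, let $\mu^\tau_{\La,\bh}$ be the Gibbs
measure on $\{-1,+1\}^\La$ with field $h_y$ at $y$ and spins $\tau$ outside
$\La$. We write $\mu^\tau_{\La,u}$ if all the fields equal $u$, and
$\mu^\tau_\La$ if they equal $h$. All these measures satisfy the FKG
inequality: two increasing functions have nonnegative covariance. Moreover
$\mu^+_\La(\s_x)\ge\mu^+(\s_x)$ for $x\in\La$.

Given $\mu=\mu^\tau_{\La,\bh}$ and $B\subset\La$, we denote by $\mu_B$ and
$\Cov_B$ the expectation and covariance conditioned on the spins outside
$B$. Let $q_y=\mu_{\{y\}}(\s_y=+1)$, and let $\nabla_yf$ be the increment
of $f$ when $\s_y$ goes from $-1$ to $+1$. Neither depends on $\s_y$. The
\emph{total influence} of an increasing function $f$ is
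\[
I_\mu(f)=\sum_{y\in\La}\mu\big(2q_y(1-q_y)\nabla_yf\big).
\]

\subsection{The heat bath dynamics on finite trees}
The dynamics in $\La$, with boundary condition $\tau$ and field $h$, has
generator
\[
\cL^\tau_\La f=\sum_{y\in\La}(\mu_{\{y\}}f-f),\qquad \mu=\mu_\La^\tau,
\]
and semigroup $P^{\La,\tau}_t$. Initial configurations are understood to be
restricted to $\La$. Both $P_t$ and $P_t^{\La,\tau}$ map increasing
functions to increasing functions, and $\mu^+$ is invariant for $P_t$.
Freezing spins at $+1$ raises the process and freezing them at $-1$ lowers
it. Thus, for $x\in\La\subset\La'$,
\begin{equation}\label{freeze}
\begin{aligned}
\rho_{t,x}(\eta)&\le P_t^{\La,+}\s_x(\eta),\\
P_t^{\La',\tau}\s_x(\eta)&\ge P_t^{\La,\tau}\s_x(\eta)
\quad\text{if $\tau=-1$ on $\La'\setminus\La$.}
\end{aligned}
\end{equation}
Finally, for fixed $t$ and any $\tau$,
\begin{equation}\label{limit}
\rho_{t,x}(\eta)=\lim_{N\to\infty}P_t^{T_N,\tau}\s_x(\eta).
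\end{equation}

\subsection{Path weights and susceptibility}
Fix $\mu=\mu^\tau_{\La,\bh}$. Write $[x,y]$ for the path from $x$ to $y$,
endpoints included. For $x\in\La$, let $\La_x$ consist of $x$ and those
descendants $y$ for which $[x,y]\subset\La$. Summing out the spins from the
leaves upwards gives
\begin{equation}\label{cavity}
\mu_{\La_x}(\s_x)=\tanh(m_x+\beta\s_{x^-}),\qquad
m_x=\beta h_x+\sum_{\substack{y\in\La\\ y^-=x}}g(m_y)
+\beta\sum_{\substack{y\notin\La\\ y^-=x}}\tau_y ,
\end{equation}
where $\s_{x^-}=0$ if $x$ is the root. Put
\[
K_x=g'(m_x)=\tfrac12[\tanh(m_x+\beta)-\tanh(m_x-\beta)].
\]
If $x^-\in\La$, it follows that
\begin{equation}\label{K}
\mu_{\La_x}(\s_x)=\text{const}+K_x\s_{x^-},\qquad
K_x\le\mu(\s_x=-1\mid\s_{x^-}=-1).
\end{equation}
For $y\in\La_z$ define the weight
$W(z,y)=\prod_{w\in[z,y],\,w\ne z}K_w$, and set
\begin{equation}\label{chi}
\chi_z=\sum_{y\in\La_z}W(z,y)=1+\sum_{y\in\La:\;y^-=z}K_y\chi_y,\qquad
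\chi(\mu)=\max_{z\in\La}\chi_z .
\end{equation}
We call $\chi(\mu)$ the \emph{susceptibility}. It is unchanged if both
$\bh$ and $\tau$ change sign. Note also that $\chi_z$ depends on $\bh$ only
through its values in $\La_z$.

\begin{lemma}\label{plus}
If $h>-h_c$, there are $r<1$ and constants $C_x$ such that, for all $\ell$,
all $u\ge h$ and all $x\in T_\ell$,
\[
\chi(\mu^+_{T_\ell,u})\le\frac1{1-r},\qquad
\mu^+_{T_\ell}(\s_x)-\mu^+(\s_x)\le C_x\,r^\ell .
\]
\end{lemma}

\begin{proof}
Let $\Psi(m)=\beta h+b\,g(m)$. For $\mu^+_{T_\ell}$ we have
$m_y=m^{(\ell-|y|)}$, where $m^{(0)}=\beta(h+b)=\sup\Psi$ and
$m^{(j+1)}=\Psi(m^{(j)})$. Let $m_c\ge0$ attain the maximum in \eqref{hc}.
Then $bg'(m_c)\le1$ and $\Psi(m_c)=m_c+\beta(h+h_c)>m_c$. Since $\Psi$ is
increasing, $m^{(j)}$ decreases to a fixed point $m^*>m_c$. Hence
$r:=bg'(m^*)<1$.

Raising the field raises every $m_y$. So $K_y\le r/b$ for all $u\ge h$, and
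\eqref{chi} gives the first bound. Also
$0\le m^{(j)}-m^*\le r^j(m^{(0)}-m^*)$. After the spins below level $|x|$
are summed out, $\mu^+_{T_\ell}(\s_x)$ is a fixed smooth function of
$m^{(\ell-|x|)}$, and the second bound follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The three parts of the theorem follow from a single criterion. Set
\[
h'=h-\frac{\log(15b)}{2\beta},
\]
and for $\lambda>0$ define
\begin{equation}\label{theta}
\theta=eb\,e^{-\lambda h'}\big(pe^{-\lambda}+(1-p)e^{\lambda}\big)^{b-1}
=eb\,e^{-\lambda(b-1+h')}\big(p+(1-p)e^{2\lambda}\big)^{b-1}.
\end{equation}

\begin{proposition}\label{criterion}
Let $h>-h_c$, and assume that either
\[
\text{\rm(I)}\quad\bbP_p\ge\mu^+,\qquad\text{or}\qquad
\text{\rm(II)}\quad\theta<1\ \text{ for some }\lambda>0 .
\]
Then there is $\delta>0$ such that $\nu(\Omega^+(\delta))=1$ for all
$\nu\ge\bbP_p$.
\end{proposition}

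Let us check the hypotheses in the three cases.

\smallskip\noindent a)
Put $D=\log(15b)$ and $H=b-1+h$. By \eqref{hcbounds}, $H\ge a$. If
$\beta H\ge D$, then $b-1+h'\ge H/2\ge a/2$. The choice $\lambda=2D/a$
gives
\[
\theta\le\tfrac e{15}\big(p+(1-p)e^{4D/a}\big)^{b-1},
\]
so (II) holds for $p$ close to $1$. If $\beta H<D$, then
$\beta(b+1+h)\le D':=D(1+2/a)$. Under $\mu^+$, the conditional probability
that a spin is $+1$ given all the others is then at most
$(1+e^{-2D'})^{-1}$. Revealing the spins one at a time shows that (I) holds
once $p$ exceeds this number. Both conditions on $p$ involve only $a$ and
$b$.

\smallskip\noindent b)
Take $\beta_0=1$, so that $h_c>0$ by \eqref{hcbounds}. As $p>\frac12$, we
can fix $\lambda>0$ with $\varphi:=pe^{-\lambda}+(1-p)e^\lambda<1$. Then
$\theta\le eb(15b)^{\lambda/2}\varphi^{b-1}$, which is less than $1$ for
large $b$.

\smallskip\noindent c)
After reversing all spins, we must treat $\Omega^+(\delta)$ with $h=h_c$,
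an arbitrary $p>0$, and $\nu\ge\bbP_p$. Let $\psi=pe^{-2}+1-p<1$. With
$\lambda=1$, \eqref{hcbounds} gives
\[
\theta\le eb\,(15b\,2^b)^{1/(2\beta)}\,\psi^{b-1}.
\]
Choose $\beta_0\ge1$ with $2^{1/(2\beta_0)}\psi<1$. For $\beta\ge\beta_0$
we have $h_c>0$, and $\theta<1$ for large $b$, uniformly in $\beta$.

\subsection{Main argument}
We now prove Proposition \ref{criterion}. In this section $c$ and $C$ are
positive constants depending only on $\beta,h,b,p$, and $C_x$ may also
depend on $x$. Their values can change from line to line. The goal is the
pair of estimates
\begin{align}
\rho_{t,x}(+)-\mu^+(\s_x)&\le C_xe^{-ct},\label{upper}\\
\mu^+(\s_x)-\bbE_p(\rho_{t,x})&\le C_xe^{-ct},\label{lower}
\end{align}
which need only be proved for $t$ large, depending on $x$. Both rest on the
following claim, in which $h$ is any real number. Throughout the paper
\[
s_0=1/(2\beta).
\]

\begin{claim}\label{c1}
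For every $\bar\chi\ge1$ there is $C=C(\beta,h,b,\bar\chi)$ with the
following property. Suppose that $\La$ is finite and
$\chi(\mu^\tau_{\La,u})\le\bar\chi$ for all $u\in[h-s_0,h]$. If $\ell\ge1$
and $\xi=+1$ on $\La\setminus T_\ell$, then
\[
P^{\La,\tau}_t\s_x(\xi)\ge\mu^\tau_\La(\s_x)-Ce^{-\ell}
\qquad\text{for all $x\in\La$ and $t\ge C\ell$.}
\]
\end{claim}

\subsubsection{\bf Estimate on $\rho_{t,x}(+)-\mu^+(\s_x)$}
Apply Claim \ref{c1} with field $-h$, $\La=T_\ell$ and $\tau=\xi\equiv-1$.
Its hypothesis holds by Lemma \ref{plus} and the symmetry of $\chi$.
Reversing all spins and using \eqref{freeze}, we get for $t\ge C\ell$ and
$\ell\ge|x|$
\[
\rho_{t,x}(+)\le P_t^{T_\ell,+}\s_x(+)\le\mu^+_{T_\ell}(\s_x)+Ce^{-\ell}
\le\mu^+(\s_x)+C_xr^\ell+Ce^{-\ell}.
\]
Taking $\ell=\lfloor t/C\rfloor$ proves \eqref{upper}.

\subsubsection{\bf Estimate on $\mu^+(\s_x)-\bbE_p(\rho_{t,x})$}
Under (I) we have $\bbE_p(\rho_{t,x})\ge\mu^+(\rho_{t,x})=\mu^+(\s_x)$. So
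assume (II).

By a \emph{subtree} we mean a finite, nonempty, connected set
$A\subset\bbT^b$. Its \emph{top} is its vertex of least depth, and
$\partial A$ is the set of vertices outside $A$ whose parent is in $A$. For
$\xi\in\Omega$ define
\[
E_\xi(A)=h'|A|+\sum_{y\in\partial A}\xi_y .
\]
Up to a factor $2\beta$, and ignoring the edge above the top, this is the
energy cost of turning $A$ from plus to minus, with field $h'$ and spins
$\xi$ below $A$.

Given $\eta\in\Omega$ and $\ell\ge1$, let $\eta^\ell$ be equal to $+1$ on
$T_\ell$ and to $\eta$ elsewhere. A \emph{trap} is a subtree $A$ with
$E_{\eta^\ell}(A)\le-1$. A vertex $y$ is an \emph{obstacle} if
$\eta^\ell_y=-1$ or if $y$ is the top of a trap. Set $\omega_y=-1$ at the
obstacles and $\omega_y=+1$ elsewhere, and let
\[
V_N=\{y\in T_N:\ \omega_y=+1\}.
\]
The next two claims hold for every $\eta$ and every $N\ge\ell$.

\begin{claim}\label{c2}
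$\chi(\mu^\omega_{V_N,u})\le1+2be^{4\beta}$ for all $u\in[h-s_0,h]$.
\end{claim}

\begin{claim}\label{c3}
If $|x|\le k\le\ell$ and $T_k$ contains no obstacle, then
\[
\mu^\omega_{V_N}(\s_x)\ge\mu^+(\s_x)-C_x2^{-k}.
\]
\end{claim}

The randomness of $\eta$ enters only through the last claim.

\begin{claim}\label{c4}
For $k\le\ell$, \
$\bbP_p(T_k\text{ contains an obstacle})\le Cb^k\theta^{\ell-k}$.
\end{claim}

Suppose that $|x|\le k\le\ell$ and that $T_k$ contains no obstacle. By
construction $\eta=+1$ on $V_N\setminus T_\ell$. Hence \eqref{freeze} and
Claims \ref{c1}--\ref{c3} give, for $t\ge C\ell$,
\[
P_t^{T_N,\omega}\s_x(\eta)\ge P_t^{V_N,\omega}\s_x(\eta)
\ge\mu^+(\s_x)-Ce^{-\ell}-C_x2^{-k}.
\]
The constants depend on neither $N$ nor $\eta$. Let $N\to\infty$ using
\eqref{limit}, and average over $\eta$ using Claim \ref{c4}:
\[
\mu^+(\s_x)-\bbE_p(\rho_{t,x})\le
Ce^{-\ell}+C_x2^{-k}+Cb^k\theta^{\ell-k}.
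\]
Now \eqref{lower} follows on taking $\ell=\lfloor t/C\rfloor$ and
$k=\lfloor\epsilon\ell\rfloor$, where $\epsilon\in(0,1)$ is so small that
$b^\epsilon\theta^{1-\epsilon}<1$.

\subsubsection{\bf Conclusion}
Let $\nu\ge\bbP_p$, fix $x$, and put
$Z_t(\eta)=|\rho_{t,x}(\eta)-\mu^+(\s_x)|$. Both $\rho_{t,x}(\eta)$ and
$\mu^+(\s_x)$ are at most $\rho_{t,x}(+)$, and
$\nu(\rho_{t,x})\ge\bbE_p(\rho_{t,x})$. Therefore
\[
\nu(Z_t)\le2\big[\rho_{t,x}(+)-\mu^+(\s_x)\big]
+\big[\mu^+(\s_x)-\bbE_p(\rho_{t,x})\big]\le3C_xe^{-ct}.
\]
It follows that $\int_0^\infty e^{cv/2}Z_v\,dv<\infty$, $\nu$-almost
surely. Since $|\cL\s_x|\le2$, the function $t\mapsto Z_t$ is
$2$-Lipschitz, and so
\[
\tfrac14Z_t^2\le\int_t^\infty Z_v\,dv
\le e^{-ct/2}\int_t^\infty e^{cv/2}Z_v\,dv .
\]
The last integral tends to $0$. Thus, almost surely, $Z_t\le e^{-ct/4}$ for
all large $t$. As there are countably many $x$, Proposition
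\ref{criterion} holds with $\delta=c/4$. \qed

\section{Relaxation in a slowly varying field}\label{sec:slow}

In this section we prove Claim \ref{c1}. Let $f$ be increasing. Raising the
field of a Gibbs measure increases the mean of $f$ at a rate proportional
to $\sum_y\Cov(f,\s_y)$. Running the dynamics with a slightly larger field
increases it at a rate proportional to $I_\mu(f)$. We start by comparing
these two quantities.

\subsection{A covariance inequality}
The first step is a crude bound for small blocks. Its constant does not
depend on the fields.

\begin{lemma}\label{local}
Let $\mu=\mu^\tau_{\La,\bh}$, $x\in B\subset\La$ and
$R=e^{2\beta(b+1)|B|}$. For increasing $f$,
\[
\Cov_B(f,\s_x)\le R^4\sum_{y\in B}\mu_B\big(2q_y(1-q_y)\nabla_yf\big).
\]
\end{lemma}

\begin{proof}
Fix the spins outside $B$. Let $\pi$ be the product measure on
$\{-1,+1\}^B$ with the same fields and no interaction, and let
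$\pi_y=\pi(\s_y=+1)$. Then $R^{-1}\le\mu_B(\s)/\pi(\s)\le R$ and
$\pi_y(1-\pi_y)\le Rq_y(1-q_y)$. Using two independent copies $\s,\s'$,
\begin{align*}
\Cov_B(f,\s_x)&\le(\mu_B\otimes\mu_B)\big(|f(\s)-f(\s')|\big)
\le R^2(\pi\otimes\pi)\big(|f(\s)-f(\s')|\big)\\
&\le R^2\sum_{y\in B}2\pi_y(1-\pi_y)\,\pi(\nabla_yf),
\end{align*}
where the last step changes $\s$ into $\s'$ one coordinate at a time.
Returning to $q_y$ and $\mu_B$ costs another factor $R^2$.
\end{proof}

\begin{lemma}\label{key}
For every $\bar\chi\ge1$ there is $M=M(\beta,b,\bar\chi)$ such that, if
$\mu=\mu^\tau_{\La,\bh}$ has $\chi(\mu)\le\bar\chi$, then for all
increasing $f$
\[
\sum_{y\in\La}\Cov_\mu(f,\s_y)\le M\,I_\mu(f).
\]
\end{lemma}

\begin{proof}
Set
\[
\zeta_z=\s_z-\mu_{\La_z}(\s_z),\qquad
a_z=\mu(f\zeta_z)=\mu\big(\Cov_{\La_z}(f,\s_z)\big).
\]
By FKG, $a_z\ge0$. For $y\in\La_x$, iterating the identity in \eqref{K}
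along $[x,y]$ gives
$\s_y-\mu_{\La_x}(\s_y)=\sum_{z\in[x,y]}W(z,y)\zeta_z$. Hence
\begin{equation}\label{expand}
\mu\big(\Cov_{\La_x}(f,\s_y)\big)=\sum_{z\in[x,y]}W(z,y)\,a_z .
\end{equation}
If $x$ is the top of the component of $\La$ containing $y$, the left side
is $\Cov_\mu(f,\s_y)$. Summing over $y$,
\begin{equation}\label{suma}
\sum_y\Cov_\mu(f,\s_y)=\sum_z\chi_za_z\le\bar\chi\sum_za_z .
\end{equation}

It remains to bound $\sum_za_z$. Fix an integer $L\ge1$ such that
$\varepsilon:=\beta\gamma^{L-1}\le1/(2\bar\chi)$. For $x\in\La$ let
\[
B_x=\{y\in\La_x:|y|<|x|+L\},\qquad D_x=\{y\in\La_x:|y|=|x|+L\},
\]
and let $F_x=\mu_{B_x}(\s_x)$. Conditioning on the spins outside $B_x$
gives
\[
\Cov_{\La_x}(f,\s_x)=\mu_{\La_x}\big(\Cov_{B_x}(f,\s_x)\big)
+\Cov_{\La_x}(f,F_x).
\]
Among the spins of $\La_x$, the function $F_x$ depends only on those in
$D_x$. It is computed by the recursion \eqref{cavity} in $B_x$. Flipping
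the spin at $y\in D_x$ changes $m_{y^-}$ by $2\beta$, and each of the $L-1$
steps from $y^-$ up to $x$ multiplies the change by at most
$\sup g'=\gamma$. So $F_x$ changes by at most $2\varepsilon$. In other
words, $\varepsilon\sum_{y\in D_x}\s_y-F_x$ is increasing in the spins of
$\La_x$, and FKG gives
\[
\Cov_{\La_x}(f,F_x)\le\varepsilon\sum_{y\in D_x}\Cov_{\La_x}(f,\s_y).
\]
Taking expectations and using \eqref{expand},
\[
a_x\le\mu\big(\Cov_{B_x}(f,\s_x)\big)
+\varepsilon\sum_{y\in D_x}\sum_{z\in[x,y]}W(z,y)\,a_z .
\]

Now sum over $x$. Each $y$ lies in at most one set $D_x$, so the last terms
add up to at most
$\varepsilon\sum_z\chi_za_z\le\frac12\sum_za_z$. Each $y$ lies in at most
$L$ blocks $B_x$, and $|B_x|\le b^L$. By Lemma \ref{local}, the first terms
add up to at most $LR^4I_\mu(f)$, with $R=e^{2\beta(b+1)b^L}$. Thus
$\sum_za_z\le2LR^4I_\mu(f)$, and \eqref{suma} completes the proof.
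\end{proof}

\subsection{Comparison with a moving Gibbs measure}

\begin{lemma}\label{slow}
Let $t\mapsto\bh(t)$ be continuous and piecewise $C^1$, and put
$\nu_t=\mu^\tau_{\La,\bh(t)}$. Assume that $\chi(\nu_t)\le\bar\chi$ for all
$t\ge0$, and let $M$ be as in Lemma \ref{key}. Assume also that, for some
$s(t)\in(0,s_0]$ and all $y\in\La$,
\[
h_y(t)\le h-s(t),\qquad \dot h_y(t)\le\frac{s(t)}{2M}.
\]
Then $\nu_0P_t^{\La,\tau}\ge\nu_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $f$ be increasing and write $s=s(t)$. By FKG and Lemma \ref{key},
\[
\frac d{dt}\nu_t(f)=\beta\sum_y\dot h_y(t)\Cov_{\nu_t}(f,\s_y)
\le\frac{\beta s}2\,I_{\nu_t}(f).
\]
Let $q_y$ and $\tilde q_y$ be the conditional probabilities of $\s_y=+1$
with fields $h$ and $h_y(t)$ respectively. The ratio of their odds is at
least $e^{2\beta s}$. Since $2\beta s\le1$,
\[
q_y-\tilde q_y=q_y(1-\tilde q_y)-\tilde q_y(1-q_y)
\ge(1-e^{-2\beta s})\,q_y(1-\tilde q_y)
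\ge\beta s\,\tilde q_y(1-\tilde q_y).
\]
Resampling $\s_y$ according to $\tilde q_y$ preserves $\nu_t$. Therefore
\begin{equation}\label{sub}
\nu_t(\cL_\La^\tau f)=\sum_y\nu_t\big((q_y-\tilde q_y)\nabla_yf\big)
\ge\frac{\beta s}2\,I_{\nu_t}(f)\ge\frac d{dt}\nu_t(f).
\end{equation}
Apply this at time $v\in[0,t]$ to the increasing function
$P^{\La,\tau}_{t-v}f$. It shows that
$v\mapsto\nu_v(P^{\La,\tau}_{t-v}f)$ is nonincreasing, so
$\nu_0(P_t^{\La,\tau}f)\ge\nu_t(f)$.
\end{proof}

\noindent{\bf Remark.}
This is the only step that uses the form of the flip rates. For other
reversible rates $c_y$, the $y$-th term of the sum in \eqref{sub} is
multiplied, inside the expectation, by $c_y(\s)+c_y(\s^y)$, where $\s^y$ is
$\s$ flipped at $y$. So the proof of Theorem \ref{main} covers all
attractive, finite range, reversible rates that are bounded away from $0$
and $\infty$, with a change of constants.

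\subsection{Proof of Claim \ref{c1}}
We use the fields
\begin{equation}\label{profile}
h_y=h-s-(\kappa-|y|)_+,\qquad 0\le s\le s_0,\quad\kappa\ge0 .
\end{equation}
They describe a front at depth $\kappa$, above which the spins are pushed
towards $-1$. We first move the front up to the root, and then let $s$ tend
to $0$.

\smallskip\noindent{\em The susceptibility stays bounded.}
Fix an integer $j\ge\max(1,h+b)$ with $g'(\beta(j-h-b))\le1/(2b)$. If
$|y|\le\kappa-j$, then $m_y\le\beta(h-j+b)$ by \eqref{cavity}, and so
$K_y\le1/(2b)$. We now use the recursion \eqref{chi} from the bottom up.
For $|z|\ge\kappa$ the field in $\La_z$ is the constant $h-s$, so
$\chi_z\le\bar\chi$ by hypothesis. Each further level multiplies the bound
by at most $b+1$. Hence $\chi_z\le\chi':=(b+1)^{j+1}\bar\chi$ for
$|z|\ge\kappa-j-1$. At all smaller depths, by induction,
$\chi_z\le1+\chi'/2\le\chi'$. Thus Lemma \ref{key} holds for all the fields
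\eqref{profile} with a single constant $M=M(\beta,b,\chi')$.

\smallskip\noindent{\em The schedule.}
Put
\[
c=\frac1{2M},\qquad
\kappa_0=\Big(1+\frac{\log(eb)}{2\beta}\Big)\ell,\qquad
t_1=\frac{\kappa_0}{cs_0}.
\]
Let $\nu_t$ be the Gibbs measure with the fields \eqref{profile}, where
\[
\kappa(t)=cs_0(t_1-t)_+,\qquad s(t)=s_0e^{-c(t-t_1)_+}.
\]
Both before and after $t_1$ we have $\dot h_y(t)\le c\,s(t)$, so Lemma
\ref{slow} applies.

\smallskip\noindent{\em The two endpoints.}
For $y\in\La\cap T_\ell$,
\[
\nu_0(\s_y=+1)\le e^{2\beta(h_y(0)+b+1)}\le e^{2\beta(h+b+1)}(eb)^{-\ell}.
\]
So, with $\nu_0$-probability at least $1-Ce^{-\ell}$, all spins of
$\La\cap T_\ell$ are $-1$, in which case $\s\le\xi$. By monotonicity and
Lemma \ref{slow},
\[
P_t^{\La,\tau}\s_x(\xi)\ge\nu_0(P_t^{\La,\tau}\s_x)-2Ce^{-\ell}
\ge\nu_t(\s_x)-2Ce^{-\ell}.
\]
For $t\ge t_1+\ell/c$ the measure $\nu_t$ has the constant field $h-s(t)$,
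with $s(t)\le s_0e^{-\ell}$. Since $I_\mu(\s_x)\le1$ for every $\mu$, Lemma
\ref{key} gives $\frac d{du}\mu^\tau_{\La,u}(\s_x)\le\beta M$ on
$[h-s_0,h]$. Hence
\[
\nu_t(\s_x)\ge\mu_\La^\tau(\s_x)-\beta Ms_0e^{-\ell}.
\]
Finally, $t_1+\ell/c$ is a multiple of $\ell$ by a constant depending only
on $\beta,h,b,\bar\chi$. \qed

\section{Proof of Claims \ref{c2}--\ref{c4}}\label{sec:claims}

A subtree $A$ with $n$ vertices has $|\partial A|=(b-1)n+1$. There are at
most $\binom{bn}{n-1}\le(eb)^n$ such subtrees with a given top. Indeed, $A$
is determined by exploring it breadth first and recording which of the $bn$
children examined belong to it.

The purpose of making the tops of the traps into obstacles is the
inequality
\begin{equation}\label{notrap}
E_\omega(A)>-1\quad\text{for every subtree $A$ whose top is not an
obstacle.}
\end{equation}
To prove it, note that each $y\in\partial A$ with
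$\omega_y\ne\eta^\ell_y$ is the top of a trap $A_y$, and
$E_{\eta^\ell}(A_y)\le-1=\omega_y$. Attach all these traps to $A$, and call
the resulting subtree $A'$. Then $E_{\eta^\ell}(A')$ is obtained from
$E_\omega(A)$ by replacing each such term $\omega_y$ with
$E_{\eta^\ell}(A_y)$, so $E_{\eta^\ell}(A')\le E_\omega(A)$. But $A'$ has
the same top as $A$, so it is not a trap, and $E_{\eta^\ell}(A')>-1$.

From \eqref{notrap} we derive a Peierls bound. Let $\La=V_N$,
$u\in[h-s_0,h]$ and $\mu=\mu^\omega_{\La,u}$. For $z\in\La$, let $\cC_z$ be
the set of $y\in\La_z$ such that all spins on $[z,y]$ are $-1$. If $\cC_z$
equals a subtree $A$, the spins on $\partial A$ agree with $\omega$.
Turning $A$ to plus then multiplies the weight of the configuration by
\[
\exp\big(2\beta\,[E_\omega(A)+(u-h')|A|+\s_{z^-}]\big)
\ge e^{-4\beta}(2eb)^{|A|},
\]
because $2\beta(u-h')\ge\log(15b)-1\ge\log(2eb)$. This map is injective and
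does not change $\s_{z^-}$. Summing over $A$, we find that for any value of
$\s_{z^-}$
\begin{equation}\label{peierls}
\mu\big(|\cC_z|=n\bigm|\s_{z^-}\big)\le e^{4\beta}2^{-n},\qquad n\ge1 .
\end{equation}

\medskip\noindent{\bf Claim \ref{c2}.}
Let $w\in\La$ be a child of $z\in\La$. By the inequality in \eqref{K}, the
Markov property and \eqref{peierls},
\[
K_w\chi_w=\sum_{y\in\La_w}\prod_{v\in[w,y]}K_v
\le\sum_{y\in\La_w}\mu(y\in\cC_w\mid\s_z=-1)
\le e^{4\beta}\sum_{n\ge1}n2^{-n}=2e^{4\beta}.
\]
The claim follows from \eqref{chi}. \qed

\medskip\noindent{\bf Claim \ref{c3}.}
Here $u=h$ and $T_k\subset\La$. Let $\Gamma$ be the set of vertices of
$T_k$ joined to level $k$ by a path of minus spins in $T_k$, endpoints
included. Let $U$ be the set of vertices of $T_k\setminus\Gamma$ that lie
at level $k$ or are adjacent to $\Gamma$. To specify $\Gamma$ is to specify
that the spins are $-1$ on $\Gamma$ and $+1$ on $U$. Given $\Gamma$, the
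rest of $T_k$ therefore carries a Gibbs measure with plus boundary
condition. Hence $\mu(\s_x\mid\Gamma)\ge\mu^+(\s_x)$ when $x\notin\Gamma$,
and
\[
\mu(\s_x)\ge\mu^+(\s_x)-2\mu(x\in\Gamma).
\]
If $x\in\Gamma$, let $z$ be the top of a minus path from $x$ to level $k$.
Then $z$ is $x$ or an ancestor of $x$, and $|\cC_z|>k-|x|$. By
\eqref{peierls}, $\mu(x\in\Gamma)\le(|x|+1)e^{4\beta}2^{|x|-k}$. \qed

\medskip\noindent{\bf Claim \ref{c4}.}
An obstacle in $T_k$ must be the top of a trap $A$. By \eqref{theta},
$\theta<1$ forces $b-1+h'>0$. If $\eta^\ell$ were $+1$ on all of
$\partial A$, we would have $E_{\eta^\ell}(A)=(b-1+h')|A|+1>0$. So
$\partial A$ contains a vertex of depth greater than $\ell$, which implies
$|A|>\ell-k$. Moreover $E_\eta(A)\le-1$, because $\eta\le\eta^\ell$. For a
fixed subtree $A$ with $n$ vertices, the exponential Markov inequality
gives
\[
\bbP_p\big(E_\eta(A)\le-1\big)\le
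e^{-\lambda}e^{-\lambda h'n}
\big(pe^{-\lambda}+(1-p)e^\lambda\big)^{(b-1)n+1}
\le\Big(\frac\theta{eb}\Big)^n .
\]
Summing over all $A$ with top in $T_k$ and $|A|>\ell-k$ gives at most
$2b^k\theta^{\ell-k}/(1-\theta)$. \qed

\medskip
This completes the proof of Theorem \ref{main}.

\section{Open problems}\label{sec:open}

Caputo and Martinelli conjectured that at $h=0$ every $p>\frac12$ leads to
the plus phase. Our argument does not reach this for fixed $b$, because it
needs the plus phase to survive when the initial minus spins outside
$T_\ell$ are frozen. It also needs room to lower the field, and so it says
nothing about convergence to $\mu^+$ at $h=-h_c$. Finally, \cite{CM}
contains a companion result for the hard core gas, which we have not
treated. It would be natural to ask whether a slowly varying staggered
activity gives an exponential rate for that model too.

\end{document}
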